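\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ndr}{\mathbb{N}_{\mathrm{dR}}}
\newcommand{\sw}{\mathrm{Swan}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Gal}{\mathrm{Gal}}
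\begin{document}

\title{Exact and effective conductor formulas for de Rham representations in the imperfect residue field case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field has a finite $p$-basis, and let $V$ be a de Rham representation of $G_K$. By theorems of Marmora and Ohkubo, the differential Swan conductor of $\ndr(V)$ is the eventual value of the Swan conductors of $V$ along a Kummer tower. We first give an explicit level at which this value is reached, and show that it is optimal in its dependence on $V$. We then remove the limit: the equivariant horizontal sections of $\ndr(V)$ give every ramification break of $V$ over $K$ itself and over every field in the tower. This answers a question raised by Kedlaya and Ohkubo.
\end{abstract}

\tableofcontents

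\section*{Introduction}

A de Rham representation $V$ of the Galois group of a $p$-adic field $K$ has two measures of wild ramification. One is its Swan conductor, defined through the $p$-adic monodromy theorem. The other is the irregularity of Berger's differential equation $\ndr(V)$ (\cite{Ber}). For a perfect residue field, Marmora (\cite{Mar}) proved that the second is the limit of the first along the cyclotomic tower. Colmez (\cite{Col}) then obtained the conductor of $V$ over $K$ itself, from a filtration of $\B_{\mathrm{dR}}^+$ by convergence conditions.

Suppose now that $[k_K:k_K^p]=p^d<\infty$. Choose lifts $t_1,\dots,t_d$ of a $p$-basis of $k_K$, and an absolutely unramified complete subfield $F\subset K$ that contains them and has residue field $k_K$. Put
\[
K_n=K(\mu_{p^n},t_1^{1/p^n},\dots,t_d^{1/p^n}),\qquad K_\infty=\bigcup_nK_n,\qquad \Gamma_K=\Gal(K_\infty/K).
\]
Ohkubo (\cite{Ohk}) attaches to $V$ a representation $\cV$ of the inertia group with finite image, and defines $\sw(V)$ as its Abbes--Saito Swan conductor (\cite{AS}). Under the standing hypothesis of Andreatta--Brinon (Assumption~\ref{ass}), he constructs a $(\varphi,\nabla)$-module $\ndr(V)$. He proves that the sequence $\sw(V|_{K_n})$ is eventually constant and that
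\begin{equation}\label{eq:ohk}
\sw^{\nabla}(\ndr(V))=\lim_{n\to\infty}\sw(V|_{K_n}),
\end{equation}
where $\sw^\nabla$ is Kedlaya's differential Swan conductor (\cite{Ked07}). The ramification-theoretic part of the argument was reproved by Hattori (\cite{Hat}), and Diao, Moon and Yao (\cite{DMY}) have recently constructed $\ndr$ for local systems.

Formula \eqref{eq:ohk} leaves two questions open. It does not say when the limit is reached, and it says nothing about $\sw(V)$. The second question is raised in \cite[\S3.7]{Ked07} and in the introduction of \cite{Ohk}. To our knowledge, neither has been answered for imperfect residue fields. We answer both.

Let $N_a=G^a_{F,\log}$ be the logarithmic ramification groups of $F$, and put
\[
\kappa=\inf\{a>0;\ N_a\subset G_K\},\qquad
\beta(V)=\inf\{a>\kappa;\ N_a\text{ acts trivially on }\cV\}.
\]
Thus $\kappa$ is the largest break of $K/F$, and $\beta(V)$ is the largest break of $\cV$ induced to $F$.

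\begin{ithm}[Theorem~\ref{thm:eff}]\label{intro1}
The logarithmic and non-logarithmic breaks of $V|_{K_n}$, with their multiplicities, do not depend on $n$ for
\[
n>\max\{\beta(V),\ \kappa+1\}.
\]
Hence the limit in \eqref{eq:ohk} is attained for all such $n$. If $b$ is the largest logarithmic break of $V$ over $K$, this includes all $n>v_p(e_K)+\max\{b/e_K,\ p/(p-1)\}$.
\end{ithm}

Both terms of the maximum are needed (Proposition~\ref{prop:sharp}). For every $K$ and every $n>\kappa+1$, the conclusion fails for some $V$ with $\beta(V)=n$. When $d=0$, Herbrand's theorem shows that $n>\beta(V)$ alone suffices, and one might expect this in general. It is false for every $p$ and every $d\ge1$: the term $\kappa+1$ cannot be replaced by $\kappa$. We do not determine whether $\kappa+c$ works for some real $0<c<1$.

The connection alone cannot determine $\sw(V)$, because it does not see twists by finite characters of $\Gamma_K$. We therefore use the action of $\Gamma_K$ as well. Let $\theta_n$ be the point $(\zeta_{p^n}-1,t_1^{1/p^n},\dots,t_d^{1/p^n})$ of the Robba ring, and let $w$ be the Gauss valuation of the circle through it. For a field $K\subset K'\subset K_n$, consider the points $z$ of the residue polydisc of $\theta_n$ such that
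\[
v_p\bigl(z(f)-\theta_n(f)\bigr)\ge w(f)+a/e_{K'}
\]
for every function $f$ that is $\Gamma_{K'}$-invariant modulo $\ker\theta_n$. Let $U^a$ be the connected component of this set that contains $\theta_n$, and let $\Gamma^a$ be its stabilizer in $\Gamma_{K'}$.

\begin{ithm}[Theorem~\ref{thm:main}]\label{intro2}
Under Assumption~\ref{ass}, there is an integer $n_1$ such that, for all $n\ge n_1$, all fields $K\subset K'\subset K_n$ and all $a\in\Q_{>0}$,
\[
\dim H^0(U^a,\ndr(V))^{\nabla=0,\,\Gamma^a}=\dim\cV^{G^a_{K',\log}}.
\]
In particular, taking $K'=K$,
\[
\sw(V)=\int_0^\infty\Bigl(\dim V-\dim H^0(U^a,\ndr(V))^{\nabla=0,\,\Gamma^a}\Bigr)\,da .
\]
\end{ithm}

For $K'=K_n$, the set $U^a$ is a polydisc and the invariance is automatic, so one recovers ordinary radii of convergence. For $K'=K=F$, it is an explicit polydisc with two different radii (Example~\ref{ex:F}). We keep Assumption~\ref{ass} because $\ndr(V)$ is constructed under it in \cite{Ohk}. The stationarity in Theorem~\ref{intro1} does not need it.

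Both proofs place the Abbes--Saito spaces of $M/K$, for all subfields $K$ of a field $M$, inside a single polydisc attached to a presentation $\oo[[S]]\to\oo_M$. Such presentations are used in \cite[\S3.5]{Ohk}. The idea of reading breaks from a differential module on a polydisc covered by an Abbes--Saito space is due to Xiao (\cite{Xia10,Xia12}). The point behind Theorem~\ref{intro2} is that, for $M=K_n$, our polydisc is a residue polydisc of the Robba ring, and $U^a$ is a component of the Abbes--Saito space of $K_n/K'$.

For Theorem~\ref{intro1} we compare the spaces for $K_n$ and $K_{n+1}$. For small breaks they coincide, by an effective form of Scholl's Frobenius congruence (\cite{Sch}). Congruences modulo $p$ do not reach the largest breaks that the theorem allows. For those, we show that only the cyclotomic direction matters, by retracting along the other $d$ directions.

\section*{Structure of the paper}
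Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:tube} describes ramification groups by tubes in a polydisc. Theorem~\ref{intro1} and its sharpness are proved in \S\ref{sec:eff}, and Theorem~\ref{intro2} in \S\ref{sec:diff}.

\section*{Convention}
We fix an absolutely unramified complete discrete valuation field $F$ of characteristic $(0,p)$, and lifts $t_1,\dots,t_d\in F$ of a $p$-basis of its residue field. Let $C$ be a completed algebraic closure of $F$, with valuation $v$ such that $v(p)=1$. A congruence modulo $p^b$ is a congruence modulo the ideal $\{v\ge b\}$. Radii and indices of filtrations are rational numbers. Analytic spaces are rigid spaces over $C$. The valuation of a vector or a matrix is the least valuation of its entries.

The letters $K,L,M$ denote finite extensions of $F$ in $C$. We write $e_K$ for the absolute ramification index and $k_K$ for the residue field. Fix compatible roots $u_{n,0}=\zeta_{p^n}$ and $u_{n,j}=t_j^{1/p^n}$, and put $K_n=K(u_{n,0},\dots,u_{n,d})$, $H_K=G_{K_\infty}$ and $\Gamma_K=G_K/H_K$. We define $N_a$, $\kappa$ and $\beta(V)$ as in the introduction for every finite $K/F$.

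We use freely that $v(\eta^p-1)\ge\min\{pv(\eta-1),1+v(\eta-1)\}$ for $\eta\in\oo_C$, and that
\begin{equation}\label{eq:pth}
v(\eta^p-1)\ge b\iff v(\eta-1)\ge b/p\qquad\text{for }0<b\le p/(p-1).
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Ramification groups}\label{ss:AS}
We rescale the filtrations of \cite{AS} by putting
\[
G_K(a)=G_K^{e_Ka},\qquad G_K^{\log}(a)=G_{K,\log}^{e_Ka}.
\]
Let $M/K$ be a finite extension with ramification index $e$. Let $b_0,\dots,b_m$ generate $\oo_M$ over $\oo_K$, with $b_0$ a uniformizer. The affinoid $Y^a_{M/K}$ consists of the $y\in\oo_C^{m+1}$ for which $b_j\mapsto y_j$ defines an $\oo_K$-algebra homomorphism $h_y:\oo_M\to\oo_C/p^a$. Its subdomain $Y^a_{M/K,\log}$ is defined by
\[
y_0^e/\pi_K\equiv h_y(b_0^e/\pi_K)\bmod p^a,
\]
where $\pi_K$ is a uniformizer of $K$. For $\sigma\in G_K$, the points $(\sigma b_j)$ and $(b_j)$ lie in the same connected component of $Y^a_{M/K}$ if and only if $\sigma\in G_K(a)G_M$. The same holds in the logarithmic case (\cite[\S3]{AS}).

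We need the following properties (\cite[3.7, 3.8, 3.15, 3.16]{AS}).
\begin{itemize}
\item Both filtrations consist of closed normal subgroups and are left continuous.
\item The group $G_K^j$ is the inertia group for $0<j\le1$. The groups $G_K^j$ for $j>1$ and $G^j_{K,\log}$ for $j>0$ lie in the wild inertia group.
\item We have $G_K^{j+1}\subset G^j_{K,\log}\subset G_K^j$.
\item The group $G_K^{\log}(a)$ is unchanged by a tame extension of $K$, and $G_K(a)$ by an unramified one.
\end{itemize}

\subsection{The module $\ndr(V)$}\label{ss:ndr}
Let $V$ be a de Rham representation of $G_K$. A Tate twist affects only the Frobenius structures below, so we assume that the Hodge--Tate weights are negative.

In \cite[Definition~4.6.2]{Ohk}, the slope filtration of a $\varphi$-module attached to $V$ produces semilinear representations $\cV_i$ of $G_K$ over unramified extensions $\Q_{p^{h_i}}$ of $\Q_p$. Inertia acts on them linearly through a finite quotient, and their dimensions add up to $\dim V$. Put $\cV=\bigoplus_iC\otimes_{\Q_{p^{h_i}}}\cV_i$, with inertia acting $C$-linearly. Dimensions of invariants do not depend on the embeddings $\Q_{p^{h_i}}\to C$. The \emph{breaks} of $V|_{K'}$ are those of $\cV$ for the filtrations of $G_{K'}$, and
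\begin{equation}\label{eq:swan}
\sw(V|_{K'})=\int_0^\infty\bigl(\dim V-\dim\cV^{G^a_{K',\log}}\bigr)\,da .
\end{equation}
If $V$ has finite image, then $\cV=C\otimes V$.

\begin{assumption}[{\cite[Assumption~1.9.1]{Ohk}}]\label{ass}
The ring $\oo_F$ is obtained from $W(k_0)\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$, with $k_0$ perfect, by finitely many completed \'etale extensions, completed localizations and completions along ideals containing $p$.
\end{assumption}

Under this assumption we have the overconvergent rings $\B^\dagger_K=\bigcup_r\B_K^{\dagger,r}\subset\B^\dagger$ of \cite{AB}, and the Robba ring $\B^\dagger_{\rig,K}=\bigcup_r\B^{\dagger,r}_{\rig,K}$. They carry the Galois-invariant valuations $w_r(\sum p^k[x_k])=\inf_k(k+rv(x_k))$. For large $n$, the Galois-equivariant map $\theta_n=\theta\circ\varphi^{-n}$ sends $\B^{\dagger,r}_{\rig,K}$ onto $K_n$ (\cite[Lemmas~4.2.5, 4.2.6]{Ohk}). We use the following results, numbered as in the arXiv version of \cite{Ohk}.

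\begin{enumerate}
\item[(N1)] The module $\ndr(V)$ is free of rank $\dim V$ over $\B^\dagger_{\rig,K}$. It has a semilinear action of $\Gamma_K$ and an integrable connection $\nabla$, and these are defined over some $\B^{\dagger,r}_{\rig,K}$ (Definitions~4.2.13, 4.4.9).
\item[(N2)] For large $n$, its fibre at $\theta_n$ is $K_n\otimes_K\mathbb{D}_{\mathrm{dR}}(V)$, with $\Gamma_K$ acting on the first factor (Proposition~4.2.12).
\item[(N3)] Its slope filtration is stable under $\Gamma_K$ and $\nabla$. The graded pieces are $\B^\dagger_{\rig,K}\otimes_{\B^\dagger_K}(\B^\dagger\otimes_{\Q_{p^{h_i}}}\cV_i)^{H_K}$, with the natural action of $\Gamma_K$ and the connection induced by $d\otimes1$ (Lemma~4.7.3 and its proof).
\item[(N4)] Formula \eqref{eq:ohk} holds (Theorem~4.7.1).
\end{enumerate}

The connection is characterized by $\langle\nabla m,X\rangle=Xm$ for $X\in\mathrm{Lie}\,\Gamma_K$, where on the left $X$ is viewed as a derivation of the Robba ring. The identity $\gamma X\gamma^{-1}=\mathrm{Ad}(\gamma)X$ holds on both the ring and the module. Hence $\nabla$ is $\Gamma_K$-equivariant.

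\section{Tubes in a polydisc}\label{sec:tube}
In this section we realize the Abbes--Saito spaces for all subfields of a given field as subsets of one polydisc.

\subsection{Charts}\label{ss:chart}
\begin{dfn}
A \emph{chart} of $M$ is a surjective ring homomorphism $\theta:\fS_M=\oo[[S]]\to\oo_M$, where $\oo$ is a Cohen ring and $\theta(S)$ is a uniformizer. We put $s_0=S$ and choose lifts $s_1,\dots,s_d\in\oo$ of a $p$-basis. The elements $\theta(s_j)$ are the \emph{coordinates} of the chart.
\end{dfn}

Any uniformizer and any lifts of a $p$-basis are the coordinates of some chart. The kernel of $\theta$ is generated by an Eisenstein polynomial $P$, and hence by any of its elements whose constant term has valuation $1$. Let $\cA_M$ be the completion of $\fS_M[1/pS]$ for the Gauss valuation
\[
w\Bigl(\sum a_iS^i\Bigr)=\min_i\bigl(v(a_i)+i/e_M\bigr).
\]
Then $w(P)=1$, and $\theta$ extends to a map $\cA_M\to M$ with kernel $(P)$ and $v\circ\theta\ge w$.

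The map $\Z[s_1,\dots,s_d]\to\oo$ is $p$-adically formally \'etale. So the divided partial derivatives $\partial^i/i!$ with respect to $s_0,\dots,s_d$ preserve $\fS_M$. Moreover, a homomorphism $z$ from $\fS_M$ to $\oo_C$ or $\oo_C/p^b$ that is congruent to $\theta$ modulo some $p^\epsilon$, $\epsilon>0$, is given by Taylor's formula
\begin{equation}\label{eq:taylor}
z(f)=\sum_i\theta(\partial^if/i!)\,X^i,\qquad X_j=z(s_j)-\theta(s_j).
\end{equation}

\begin{construction}
Let $\cD_M$ be the set of ring homomorphisms $z:\cA_M\to C$ for which there is an $\epsilon>0$ such that $v(z(f)-\theta(f))\ge w(f)+\epsilon$ for all $f$. The operators $s^i\partial^i/i!$ do not lower $w$. By \eqref{eq:taylor}, the functions $x_j=X_j/\theta(s_j)$ therefore identify $\cD_M$ with the open unit polydisc of dimension $d+1$, with origin $\theta$. The elements of $\cA_M$ become analytic functions on it, and
\begin{equation}\label{eq:lip}
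\begin{aligned}
v(z(f)-\theta(f))&\ge v(X)&&(f\in\fS_M),\\
v(z(f)-\theta(f))&\ge w(f)+v(x)&&(f\in\cA_M).
\end{aligned}
\end{equation}
If $\sigma$ is in the wild inertia group, then $\sigma\theta\in\cD_M$. If $v(z(P))\ge b$, then $z$ induces a homomorphism $\bar z:\oo_M\to\oo_C/p^b$ that does not lower valuations. This always applies with $b=1$. For a subspace $\cT\subset\cD_M$ containing the origin, $\cT^\circ$ denotes the connected component of the origin.
\end{construction}

\begin{construction}\label{con:mor}
Let $K\subset M$ have a chart with coordinates $\alpha_j$, and let $e=e_M/e_K$. Choose lifts $\tilde\alpha_j\in\fS_M$ with $\tilde\alpha_0\in S^e\fS_M^\times$. By formal \'etaleness, they define a local homomorphism $\fS_K\to\fS_M$ compatible with the maps $\theta$. We call it a \emph{morphism of charts}. It sends the Eisenstein polynomial of $K$ to a generator of $(P)$. It does not lower $w$, so it induces a morphism $\phi:\cD_M\to\cD_K$.
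\end{construction}

\begin{lem}\label{lem:finite}
The morphism $\phi$ is finite, flat and surjective. Its fibre over the origin is reduced, and consists of the points of $\cD_M$ of the form $\sigma\theta$ with $\sigma\in G_K$.
\end{lem}
\begin{proof}
In the coordinates $x$ of $\cD_M$ and $y$ of $\cD_K$, the morphism comes from a local homomorphism $\oo_M[[y]]\to\oo_M[[x]]$. It is finite if $R=k_M[[x]]/(y)$ has finite length.

The Taylor map $k_M\to R$ is constant on a $p$-basis of $k_K$. By formal \'etaleness it is constant on the separable closure of $k_K$ in $k_M$. This field contains $k_M^q$ for a power $q$ of $p$, so $x_j^q=0$ in $R$ for $j\ge1$. The equation $y_0=0$ now shows that $(1+x_0)^e-1$ is nilpotent. Hence $R$ has finite length. A finite morphism between connected smooth spaces of the same dimension is flat and surjective.

A point over the origin kills $P$ and induces the identity on $K$, so it has the form $\sigma\theta$. The Jacobian matrix there presents $\Omega^1_{M/K}\otimes_{M,\sigma}C=0$, so it is invertible.
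\end{proof}

\subsection{Distance functions and ramification groups}
\begin{dfn}
For $K\subset M$ and $z\in\cD_M$, put
\begin{align*}
d_K(z)&=\inf\{v(z(f)-\theta(f));\ f\in\fS_M,\ \theta(f)\in K\},\\
d_K^{\log}(z)&=\inf\{v(z(f)-\theta(f))-w(f);\ 0\ne f\in\cA_M,\ \theta(f)\in K\}.
\end{align*}
\end{dfn}

\begin{lem}\label{lem:dist}
With the notation of Construction~\ref{con:mor},
\[
d_K(z)=\min_jv(z(\tilde\alpha_j)-\alpha_j),\qquad d_K^{\log}(z)=\min_jv(z(\tilde\alpha_j)/\alpha_j-1).
\]
In particular, both functions are compatible with morphisms of charts.
\end{lem}
\begin{proof}
The inequalities $\le$ are clear. Let $P_K\in\fS_K$ be the Eisenstein polynomial of $K$. If $f\in\fS_M$ and $\theta(f)\in K$, then $f=f_0+P_Kg$ with $f_0\in\fS_K$ and $g\in\fS_M$. Applying \eqref{eq:lip} on $\cD_K$ to $f_0$ and $P_K$ gives the first formula.

If $f\in\cA_M$ and $\theta(f)\in K$, choose $f_0\in\cA_K$ with $\theta(f_0)=\theta(f)$ and $w(f_0)=v(\theta(f))\ge w(f)$. Then $f=f_0+P_Kg$ with $w(g)\ge w(f)-1$. The second formula follows from \eqref{eq:lip} in the same way.
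\end{proof}

\begin{prop}\label{prop:AS}
Let $\sigma\in G_K$. In $\cD_M$ we have
\begin{align*}
\sigma\theta\in\{d_K\ge a\}^\circ&\iff\sigma\in G_K(a)G_M&&(a>1/e_K),\\
\sigma\theta\in\{d^{\log}_K\ge a\}^\circ&\iff\sigma\in G^{\log}_K(a)G_M&&(a>0).
\end{align*}
\end{prop}
\begin{proof}
Each of these conditions forces $\sigma$ to fix the maximal unramified subextension of $M/K$. Replacing $K$ by that subextension changes neither the groups nor, by Lemma~\ref{lem:dist}, the distance functions. So we may assume that $k_M/k_K$ is purely inseparable. Then the elements $b_j=\theta(s_j)$ generate $\oo_M$ over $\oo_K$. We use them to form the spaces of \S\ref{ss:AS}, and we embed $\cD_M$ in $\oo_C^{d+1}$ by $y_j=z(s_j)$.

If $d_K(z)\ge a$, then $\bar z:\oo_M\to\oo_C/p^a$ is defined and $\oo_K$-linear, so $y\in Y^a_{M/K}$. Conversely, if $z\in\cD_M$ and $y\in Y^a_{M/K}$, then $h_y\circ\theta=z\bmod p^a$ by \eqref{eq:taylor}, so $d_K(z)\ge a$. This holds for every $a>0$.

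Write $\tilde\alpha_0=S^eu$. Then $h_y(b_0^e/\alpha_0)=z(u)^{-1}$, and the logarithmic condition reads $v(z(\tilde\alpha_0)/\alpha_0-1)\ge a$. By Lemma~\ref{lem:dist}, the two tubes are therefore $\cD_M\cap Y^a_{M/K}$ and $\cD_M\cap Y^a_{M/K,\log}$.

It remains to see that these intersections are unions of connected components. A fixed $p$-power of every element of $\oo_M$ lies in $\oo_K+b_0\oo_M$. So there is an $\epsilon>0$ such that every $h_y$ is congruent to the inclusion modulo $p^\epsilon$. In the stated ranges of $a$, after decreasing $\epsilon$, we also have $(y_0/b_0)^e\equiv1\bmod p^\epsilon$. The residue class of $y_0/b_0$ is thus constant on each connected component, and $\cD_M$ cuts out the locus where it is $1$.
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
Let $L$ be a field fixed by $N_m$, and let $\phi:\cD_{KL}\to\cD_K$ come from a morphism of charts. Let $Z$ be a connected closed subspace of an affinoid subdomain of $\cD_K$. Suppose that $Z$ contains the origin and that $d_F^{\log}\ge m$ on $Z$. Then $\phi^{-1}(Z)^\circ\to Z$ is an isomorphism.
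\end{lem}
\begin{proof}
The map is finite and flat. Its fibre over the origin is reduced and consists of points $\sigma\theta$ with $\sigma\in G_K$. Proposition~\ref{prop:AS}, applied to $KL/F$, gives $\sigma\in N_mG_{KL}$. So $\sigma$ fixes $L$ as well as $K$, and $\sigma\theta=\theta$. The degree is therefore $1$.
\end{proof}

\subsection{Eisenstein extensions}
Let $K/F$ be totally ramified. Let $\pi_K$ be a uniformizer with minimal polynomial $P=\sum a_kS^k$, and write $P(\pi_K(1+x))/p=\sum_{i\ge1}c_ix^i$. Define $\psi$ by
\[
a=\min_{i\ge1}\bigl(v(c_i)+i\psi(a)/e_K\bigr).
\]
This is the classical Herbrand function of the extension defined by $P$ over the completion of $F(t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})$. Its vertices lie at the positive upper breaks of that extension (\cite[IV, \S3]{Ser}).

\begin{lem}\label{lem:eis}
The number $\kappa$ is the largest of these breaks, or $0$ if there is none. We have $N_a\cap G_K\subset G_{K,\log}^{\psi(a)}$. Moreover,
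\[
\psi(a)/e_K\ge a-v(e_K),\qquad\kappa\le v(e_K)+1/(p-1).
\]
\end{lem}
\begin{proof}
Use the chart $\oo_F[[S]]\to\oo_K$ with coordinates $\pi_K,t_1,\dots,t_d$. If $\tilde p\in S^{e_K}\fS_K^\times$ lifts $p$, then $\tilde p-p$ generates $(P)$. So $d_F^{\log}(z)\ge a$ means that $v(z(P))\ge1+a$ and that $v(x_j)\ge a$ for $j\ge1$. The latter conditions give $z(P)\equiv P(z(S))\bmod p^{1+a}$, because $p$ divides the lower coefficients of $P$. Hence
\[
\{d_F^{\log}\ge a\}^\circ=\{v(x_0)\ge\psi(a)/e_K,\ v(x_j)\ge a\text{ for }j\ge1\}.
\]
Since $c_{e_K}$ is a unit, and the $c_i$ are integral, we have $0<\psi(a)/e_K\le a$. The first two assertions now follow from Proposition~\ref{prop:AS}, applied to $K$ and to its finite extensions.

The nonzero terms of $c_1=\sum_kka_k\pi_K^k/p$ have distinct valuations. So $v(c_1)\le v(e_K)$, which gives the bound on $\psi$. From $\binom ki=\frac ki\binom{k-1}{i-1}$ we also get $v(c_i)\ge v(c_1)-v(i)$. A nonzero root of $\sum c_ix^i$ therefore has valuation at most $\max_{i\ge2}v(i)/(i-1)=1/(p-1)$. For $a>v(e_K)+1/(p-1)$, the polydisc above contains no such root. This gives the bound on $\kappa$.
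\end{proof}

\section{The level of stationarity}\label{sec:eff}
In this section we prove Theorem~\ref{intro1}. Assumption~\ref{ass} is needed only for the statement that mentions $\ndr(V)$.

\subsection{The tower over $F$}
\begin{notation}\label{not:xi}
Let $l\ge2$ and $M\supset F_l$. Choose lifts $\xi_j\in\fS_M$ of the $u_{l,j}$ such that $\xi_0-1$ is a unit times a power of $S$. Put
\[
\eta_j=z(\xi_j)/u_{l,j},\qquad c_l(z)=v(\eta_0-1).
\]
Then $d_{F_l}=\min_jv(\eta_j-1)$. The kernel of $\theta$ is generated by $\Phi_{p^l}(\xi_0)$, where $\Phi_{p^l}$ is the cyclotomic polynomial. Factoring this polynomial shows that $v(z(P))>c_l(z)$, unless both sides are infinite. Hence $c_l(z)=v(z(\xi)-\zeta_{p^l})$ for \emph{every} lift $\xi\in\fS_M$ of $\zeta_{p^l}$.
\end{notation}

\begin{lem}\label{lem:base}
We have
\begin{equation}\label{eq:dF}
d_F^{\log}=\min\Bigl\{v(\eta_0^{p^l}-1)-\frac p{p-1},\ v(\eta_1^{p^l}-1),\dots,v(\eta_d^{p^l}-1)\Bigr\}.
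\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] Let $1\le m\le l$ be an integer. If $c_l\ge p^{m-l+1}/(p-1)$ and $d_{F_l}\ge p^{m-l-1}$, then $d_F^{\log}\ge m$.
\item[(ii)] If $M\supset F_{l+1}$ and $b\le p/(p-1)$, then $\{c_l\ge b\}=\{c_{l+1}\ge b/p\}$.
\item[(iii)] The group $Q_l=G_{F_l}(p/(p-1))$ lies in $N_l$ and surjects onto $\Gal(F_{l+1}/F_l)$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:dist} to $F$. The element $\xi_j^{p^l}$ lifts $t_j$. As in the proof of Lemma~\ref{lem:eis}, the uniformizer $p$ contributes $v(z(P))-1$. Now
\[
\Phi_{p^l}(\zeta_{p^l}\eta_0)=\frac{\eta_0^{p^l}-1}{\zeta_p\eta_0^{p^{l-1}}-1}.
\]
The denominator has valuation $1/(p-1)$, because $v(\eta_0-1)>1/e_{F_l}$ on $\cD_M$. This proves \eqref{eq:dF}.

In (i), the hypotheses give $v(\eta_0^{p^{l-m}}-1)\ge p/(p-1)$ and $v(\eta_j^{p^{l-m+1}}-1)\ge1$. Each further $p$-th power adds $1$ to these bounds, so \eqref{eq:dF} applies. Assertion (ii) is \eqref{eq:pth}.

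The inclusion in (iii) follows from (i) with $m=l$ and Proposition~\ref{prop:AS}. Finally, $\oo_{F_{l+1}}=\oo_{F_l}[y_0,\dots,y_d]/(y_j^p-u_{l,j})$. By \eqref{eq:pth}, the space $Y^{p/(p-1)}_{F_{l+1}/F_l}$ is a polydisc. It is connected, which gives the surjectivity.
\end{proof}

\subsection{Small radii}\label{ss:small}
\begin{notation}
From here until the end of the proof of Theorem~\ref{thm:fil}, fix a finite extension $K/F$ and an integer $n>\kappa+1$. Thus $n\ge2$, and $N_{n-1}$ fixes $K$. By Lemma~\ref{lem:base}(iii), the group $Q_n$ lies in $G_{K_n}$ and surjects onto $\Gal(K_{n+1}/K_n)$, which has order $p^{d+1}$.

For $l\in\{n,n+1\}$, choose a chart of $K_l$ and lifts $\xi_j\in\fS_{K_l}$ as in Notation~\ref{not:xi}. Let $J_l=(\theta(\partial_i\xi_j))_{j,i}$ be the Jacobian matrix of $\cD_{K_l}\to\cD_{F_l}$ at the origin, in the coordinates $X$. Let $\mu_l$ be the valuation of row $0$ of $J_l$, and let $-\delta_l$ be the valuation of column $0$ of $J_l^{-1}$.
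\end{notation}

\begin{lem}\label{lem:jac}
\begin{enumerate}
\item[(i)] We have $\mu_l\le\delta_l<p^{n-l}/(p-1)$. Columns $1,\dots,d$ of $J_n^{-1}$ have valuation at least $-p^{-2}$, and $\delta_n\le\mu_n+p^{-2}$.
\item[(ii)] For $M\supset K_n$, we have $d_{K_n}\ge1$ on $\{d_{F_n}\ge p/(p-1)\}^\circ\subset\cD_M$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:base}(i) with $m=n-1$, and then Lemma~\ref{lem:split}. The map $\cD_{K_l}\to\cD_{F_l}$ has a section through the origin over the polydisc
\[
v(\eta_0-1)\ge p^{n-l}/(p-1),\qquad v(\eta_j-1)\ge p^{n-l-2}\quad(j\ge1).
\]
In the coordinates $X$, this section is given by power series with no constant term, with linear part $J_l^{-1}$, and with values in $\fm_C$. Cauchy's inequalities give the bounds on the columns of $J_l^{-1}$.

The $(0,0)$-entry of $J_lJ_l^{-1}=1$ gives $\mu_l\le\delta_l$. Choose $k$ with $v((J_n)_{0k})=\mu_n$. Column $k$ of $J_n^{-1}J_n=1$ gives $\mu_n-\delta_n\ge-p^{-2}$. This proves (i).

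For $l=n$, the polydisc above contains $\{d_{F_n}\ge1/(p-1)\}$. So on $\{d_{F_n}\ge p/(p-1)\}$ the power series have valuation at least $1$. The connected set in (ii) maps into the image of the section, and (ii) follows.
\end{proof}

The first step of the next proof is Scholl's argument (\cite[\S1.2]{Sch}).

\begin{prop}\label{prop:small}
We have $e_{K_{n+1}}=pe_{K_n}$ and $\mu_n=p\mu_{n+1}$. There is a rational number $r$ with
\[
1/p\le r\le1/(p-1),\qquad r>\mu_n,\qquad r>1/e_{K_n},
\]
such that, for every $M\supset K_{n+1}$, we have in $\cD_M$
\begin{equation}\label{eq:iso}
\{d_{K_n}\ge a\}=\{d_{K_{n+1}}\ge a/p\}\qquad(0<a\le r).
\end{equation}
\end{prop}
\begin{proof}
Choose a morphism of charts $\fS_{K_n}\to\fS_{K_{n+1}}$. Let $A$ be its Jacobian matrix at the origin, in the coordinates $X$.

The element $u_{n,j}$ has two lifts to $\fS_{K_{n+1}}$: the image of its lift to $\fS_{K_n}$, and $\xi_j^p$. They differ by a multiple of $\Phi_{p^{n+1}}(\xi_0)$, and $v(\Phi'_{p^{n+1}}(\zeta_{p^{n+1}}))=n+1-1/(p-1)\ge2$. The chain rule gives
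\[
J_nA\equiv p\,\mathrm{diag}(u_{n+1,j}^{p-1})\,J_{n+1}\bmod p^2.
\]
By Lemma~\ref{lem:jac},
\begin{equation}\label{eq:A}
v(A)\ge\min\{1-\delta_n+\mu_{n+1},\ 1-p^{-2}\}.
\end{equation}
Put $\lambda=1/(p-1)$ if $p$ is odd, and $\lambda=1/e_{K_n}$ if $p=2$. Both $\lambda$ and $\delta_n$ lie in $v(K_n^\times)$, and $\delta_n<1/(p-1)$. So \eqref{eq:A} gives $v(A)\ge\lambda$.

\emph{Step 1: the equality \eqref{eq:iso} holds for $a\le\lambda$.}
Let $e$ be the ramification index of $K_{n+1}/K_n$, and let $k'$ be the residue field of $K_{n+1}$. If $p\nmid e$, the entry $A_{00}$ has valuation $(e-1)/e_{K_{n+1}}<\lambda$. Hence $p\mid e$.

It follows that $R=\oo_{K_{n+1}}/p^\lambda$ equals $k'[S]/(S^k)$ with $p\mid k$. The derivations $\partial_i$ act on $R$, and their common kernel is the subring $R^p$ of $p$-th powers. Since $v(A)\ge\lambda$, they kill the image of $\oo_{K_n}$. Thus $k_{K_n}\subset k'^p$. As the degree is $p^{d+1}$, we get $e=p$ and $k_{K_n}=k'^p$. The subring $\oo_{K_n}/p^\lambda$ of $R^p$ has the same residue field as $R^p$ and contains a generator of its maximal ideal. So it equals $R^p$.

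Now $d_{K_{n+1}}(z)\ge a/p$ means that $\bar z(y)\equiv y\bmod p^{a/p}$ for all $y\in\oo_{K_{n+1}}$. Since $a\le1$, this is equivalent to $\bar z(y^p)\equiv y^p\bmod p^a$ for all such $y$. For $a\le\lambda$, the last condition says that $d_{K_n}(z)\ge a$.

\emph{Step 2: the choice of $r$.}
For odd $p$, take $r=\lambda$. For $p=2$, take $r=\min\{1,2v(A)\}$. In the second case we must extend \eqref{eq:iso} from $\lambda$ to $r$.

By Step 1, the lifts to $\fS_{K_{n+1}}$ of the coordinates of $K_n$ are congruent modulo $2$ to $S^2u$ and $b_j^2+S^2f_j$. Here $u$ is a unit and the $b_j\in\oo$ lift a $p$-basis of $k'$. Let $h(X)$ be the power series that define $\cD_{K_{n+1}}\to\cD_{K_n}$. Modulo $\fm_C$, their quadratic parts are
\[
\bar uX_0^2,\qquad\Bigl(\sum_{i\ge1}\overline{\partial_ib_j}\,X_i\Bigr)^2+\bar f_jX_0^2\quad(j\ge1).
\]
These forms have no common nontrivial zero. Hence $v(h(X)-AX)=2v(X)$ whenever $v(X)>0$, and \eqref{eq:iso} follows for $a\le2v(A)$.

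For every $p$ we have $r>1/e_{K_n}$, since $n\ge2$. We also have $r>p\mu_{n+1}$, by Lemma~\ref{lem:jac} and \eqref{eq:A}.

\emph{Step 3: the equality $\mu_n=p\mu_{n+1}$.}
Let $g_l\in\oo_{K_l}[[X]]$ be the Taylor series of $\xi_0-\zeta_{p^l}$ on $\cD_{K_l}$, so that $c_l=v(g_l)$. Its linear part has valuation $\mu_l$. For $a>1/e_{K_l}$, let $\gamma_l(a)$ be the minimum of $c_l$ on $\{d_{K_l}\ge a\}$. By the surjectivity in Lemma~\ref{lem:finite}, this is the Gauss valuation of $g_l$ on the polydisc $v(X)\ge a$. It equals $a+\mu_l$ for $a\ge\mu_l$, and also on any interval where its slope is $1$.

For $a$ slightly smaller than $r$, we have $p\gamma_{n+1}(a/p)=a+p\mu_{n+1}<2r\le p/(p-1)$. By \eqref{eq:iso} and Lemma~\ref{lem:base}(ii), we get $\gamma_n(a)=a+p\mu_{n+1}$ for these $a$. Hence $\mu_n=p\mu_{n+1}<r$.

It remains to check that $r\ge1/2$ when $p=2$. By Lemma~\ref{lem:jac}(i),
\[
2(1-\delta_n+\mu_{n+1})=2-2\delta_n+\mu_n\ge\tfrac74-\delta_n>\tfrac34 ,
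\]
and \eqref{eq:A} gives the bound.
\end{proof}

\subsection{Large radii}
Let $L\supset K$ be a finite Galois extension of $F$ fixed by $N_n$. Let $M$ be a finite Galois extension of $F$ that contains $L_{n+1}$ and an element of valuation $r/p$. The next result says that, beyond the radius $r$, the ramification of $L_l/K_l$ is governed by the single function $c_l$.

\begin{prop}\label{prop:large}
Let $l\in\{n,n+1\}$, $r_l=p^{n-l}r$ and $a\ge r_l$. Put
\[
\cT=\{d_{K_l}\ge r_l,\ c_l\ge a+\mu_l\}\subset\cD_M .
\]
Then
\[
G_{K_l}(a)\subset\{\sigma\in G_{K_l};\ \sigma\theta\in\cT^\circ\}\subset G_{K_l}(a)\,G_{L_l}.
\]
\end{prop}
\begin{proof}
Since $a>\mu_l$, the tube $\{d_{K_l}\ge a\}$ lies in $\cT$. This gives the first inclusion. For the second, we construct an analytic map $\cT\to Y^a_{L_l/K_l}$ that sends $\sigma\theta$ to the point defined by $\sigma$.

\emph{Step 1: a family of homomorphisms fixing $\zeta_{p^l}$.}
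Let $\alpha_0,\dots,\alpha_d$ be the coordinates of $K_l$. Write $g_l=\sum_i\lambda_iX_i+\cdots$, and choose $k$ with $v(\lambda_k)=\mu_l$. Choose $\varpi\in M$ of valuation $r_l$. Because $r_l>\mu_l$, the series $g_l(\varpi T)/(\varpi\lambda_k)\in\oo_M\langle T_0,\dots,T_d\rangle$ is congruent to $\sum_i(\lambda_i/\lambda_k)T_i$ modulo $\fm_M$. By Hensel's lemma, the space
\[
Z=\{v(X)\ge r_l,\ g_l(X)=0\}\subset\cD_{K_l}
\]
is a closed unit polydisc defined over $M$, with coordinates $T'=(T_i)_{i\ne k}$.

On $Z$ we have $c_l=\infty$ and $d_{F_l}\ge r_l\ge p^{n-l-1}$. So $d_F^{\log}\ge n$ there, by Lemma~\ref{lem:base}(i). Lemma~\ref{lem:split} gives a section $Z\to\cD_{L_l}$ through the origin. Its Taylor coefficients lie in $M$, by the formal implicit function theorem. The resulting homomorphism $\fS_{L_l}\to\oo_M\langle T'\rangle$ sends $\xi_0$ to $\zeta_{p^l}$, so it kills $\ker\theta$. We obtain a ring homomorphism
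\[
\Psi:\oo_{L_l}\longrightarrow\oo_M\langle T'\rangle
\]
with the following properties. It is the inclusion at $T'=0$. On $\oo_{K_l}$ it is congruent to the inclusion modulo $\varpi$. Finally,
\[
\Psi(\zeta_{p^l})=\zeta_{p^l},\qquad\Psi(\alpha_i)=\alpha_i+\varpi T_i\quad(i\ne k).
\]

\emph{Step 2: the retraction.}
Put $b=a+\mu_l$. For $z\in\cT$ we have $v(z(P))\ge c_l(z)\ge b$, so $\bar z:\oo_M\to\oo_C/p^b$ is defined. Choose lifts $\tilde\alpha_i,\tilde\varpi\in\fS_M$, with $\tilde\varpi$ a unit times a power of $S$. The functions
\[
T_i(z)=\bigl(\alpha_i-z(\tilde\alpha_i)\bigr)/z(\tilde\varpi)\qquad(i\ne k)
\]
are analytic on $\cT$ and take values in $\oo_C$. Define a ring homomorphism $h_z:\oo_{L_l}\to\oo_C/p^b$ as follows: apply $\Psi$, apply $\bar z$ to the coefficients, and substitute $T_i=T_i(z)$.

Then $h_z(\alpha_i)=\alpha_i$ for $i\ne k$, and $h_z(\zeta_{p^l})=\zeta_{p^l}$. On $\oo_{K_l}$, the map $h_z$ is congruent to the inclusion modulo $p^{r_l}$. Let $X_k\in\oo_C$ lift $h_z(\alpha_k)-\alpha_k$, so that $v(X_k)\ge r_l>\mu_l$. Formula \eqref{eq:taylor}, applied to $h_z\circ\theta$ and $\xi_0$, gives
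\[
g_l(0,\dots,X_k,\dots,0)\equiv0\bmod p^b.
\]
The left side has valuation $\mu_l+v(X_k)$, so $v(X_k)\ge a$. By \eqref{eq:taylor} again, $h_z\bmod p^a$ is $\oo_{K_l}$-linear.

Let $b_j$ be generators of $\oo_{L_l}$ over $\oo_{K_l}$ as in \S\ref{ss:AS}. Choose polynomials in $\fS_M[T']$ that lift $\Psi(b_j)\bmod p^b$ and whose constant terms lift $b_j$. Evaluating them at $z$ and $T_i(z)$ gives an analytic map on $\cT$. By the previous paragraph, it takes values in $Y^a_{L_l/K_l}$. If $z=\sigma\theta$ with $\sigma\in G_{K_l}$, then $T_i(z)=0$, and the image of $z$ is $(\sigma b_j)$. The image of $\cT^\circ$ is connected, so the second inclusion follows from \S\ref{ss:AS}.
\end{proof}

\subsection{Stationarity of the filtrations}
\begin{thm}\label{thm:fil}
Let $K/F$ be a finite extension and $n>\kappa+1$. For every $j>0$,
\[
G^j_{K_n}N_n=G^j_{K_{n+1}}N_n,\qquad G^j_{K_n,\log}N_n=G^j_{K_{n+1},\log}N_n .
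\]
\end{thm}
\begin{proof}
We start with the first equality. For $j\le1$ it concerns the inertia groups, and it holds because $Q_n\subset N_n$ surjects onto $\Gal(K_{n+1}/K_n)$.

Let $a=j/e_{K_n}>1/e_{K_n}$, and take $L$ and $M$ as in the previous subsection. Since $e_{K_{n+1}}=pe_{K_n}$, we must show that $G_{K_n}(a)$ and $G_{K_{n+1}}(a/p)$ have the same image in $\Gal(L/F)$. Put $a_0=p/(p-1)-\mu_n$, so that $a_0>r$. If $a\le r$, put
\[
\cT=\{d_{K_n}\ge a\}=\{d_{K_{n+1}}\ge a/p\}.
\]
If $r<a\le a_0$, put
\[
\cT=\{d_{K_n}\ge r,\ c_n\ge a+\mu_n\}=\{d_{K_{n+1}}\ge r/p,\ c_{n+1}\ge a/p+\mu_{n+1}\}.
\]
These equalities hold by Proposition~\ref{prop:small} and Lemma~\ref{lem:base}(ii).

Let $H=\{\sigma\in G_{K_n};\ \sigma\theta\in\cT^\circ\}$. By Propositions~\ref{prop:AS} and~\ref{prop:large}, the images of $H$ and $H\cap G_{K_{n+1}}$ in $\Gal(L/F)$ are those of $G_{K_n}(a)$ and $G_{K_{n+1}}(a/p)$ respectively.

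The elements $\sigma\in G_{K_n}$ with $\sigma\theta\in\cD_M$ act semilinearly on $\cD_M$ by $z\mapsto\sigma\circ z$. They preserve $d_{K_n}$ and $c_n$. So $H$ is a group, namely the stabilizer of $\cT^\circ$. By Lemma~\ref{lem:jac}(ii), the set $\cT$ contains $\{d_{F_n}\ge p/(p-1)\}^\circ$. Hence $Q_n\subset H$, and $H=Q_n\cdot(H\cap G_{K_{n+1}})$. As $Q_n$ fixes $L$, the two images agree.

For $a=a_0$, Lemma~\ref{lem:base}(i) gives $\cT\subset\{d_F^{\log}\ge n\}$, so both images are trivial. They are then trivial for all $a\ge a_0$. This proves the first equality.

For the second we use tame base change. Let $0<a'<a$, and let $K'=K(p^{1/m})$ with $m$ large and prime to $p$. This field has the same $\kappa$ as $K$. By \S\ref{ss:AS} and the first equality for $K'$,
\[
G^{\log}_{K_n}(a)\subset G_{K'_n}(a)\subset G_{K'_{n+1}}(a/p)N_n\subset G^{\log}_{K_{n+1}}(a'/p)N_n .
\]
In the same way, $G^{\log}_{K_{n+1}}(a/p)\subset G_{K_n}^{\log}(a')N_n$. We let $a'$ tend to $a$ and use left continuity.
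\end{proof}

\begin{thm}\label{thm:eff}
Let $V$ be a de Rham representation of $G_K$. For $n>\max\{\beta(V),\kappa+1\}$, the multisets of logarithmic and non-logarithmic breaks of $V|_{K_n}$ do not depend on $n$. Under Assumption~\ref{ass}, for all such $n$,
\[
\sw(V|_{K_n})=\sw^\nabla(\ndr(V)).
\]
If $K/F$ is totally ramified and $b$ is the largest logarithmic break of $V$, then
\[
\max\{\beta(V),\kappa+1\}\le v(e_K)+\max\{b/e_K,\ p/(p-1)\}.
\]
\end{thm}
\begin{proof}
For such $n$, the group $N_n$ lies in $G_K$ and acts trivially on $\cV$. By Theorem~\ref{thm:fil}, the $j$-th ramification groups of $K_n$ and $K_{n+1}$ have the same invariants in $\cV$. This gives the first assertion, and (N4) gives the second. The last one follows from Lemma~\ref{lem:eis}.
\end{proof}

\subsection{Sharpness}
\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For every $K$ and every $n>\kappa+1$, there is a representation $V$ with finite image such that $\beta(V)=n$ and $\sw(V|_{K_n})\ne\sw(V|_{K_{n+1}})$.
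\item[(ii)] Let $d\ge1$. For every $n\ge1$, there are a totally ramified extension $K/F$ and a representation $V$ of $G_K$ with finite image such that $\kappa\le\beta(V)<n$ and $\sw(V|_{K_n})\ne\sw(V|_{K_{n+1}})$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $V=\Q_p[\Gal(F(\zeta_{p^{n+1}})/F)]$. The largest upper break of this cyclotomic extension is $n$, so $\beta(V)=n$ by Lemma~\ref{lem:eis}. The group $G_{K_{n+1}}$ acts trivially on $V$. The subgroup $Q_n$ of the wild inertia group of $K_n$ does not.

(ii) Put
\[
t=t_1,\quad F'=F(\zeta_{p^n}),\quad b=p^n-1,\quad Q=p^{n+1},\quad q=Q^3,\quad i=qb-Q-1.
\]
Note that $p\nmid i$. Let $\varpi\in\fm_C$ satisfy
\[
t\,\varpi^q(1+\varpi^i)=\zeta_{p^n}-1,
\]
and put $K=F'(\varpi)$. By Weierstrass preparation, $K/F'$ is totally ramified of degree $q$, with uniformizer $\varpi$. This element remains a uniformizer in $K_n$ and in $K'=K(t_1^{1/Q},\dots,t_d^{1/Q})$. We first show that it remains a uniformizer in $K_{n+1}=K'(\zeta_{p^{n+1}})$.

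For $\epsilon\in\{0,1\}$, adjoin to $K'$ compatible $p$-power roots of $t^{1/Q}(1+\varpi)^{-\epsilon}$ and of $t_2,\dots,t_d$, and complete. The resulting field $K^{(\epsilon)}$ has uniformizer $\varpi$ and a perfect residue field $k'$. In it, $t=[\bar t](1+\varpi)^{\epsilon Q}$. So $K^{(\epsilon)}$ is defined over $F^{(\epsilon)}=W(k')[1/p](\zeta_{p^n})$ by the equation $f_\epsilon(\varpi)=\zeta_{p^n}-1$, where
\[
f_\epsilon(S)=[\bar t]\,S^q\,(1+S)^{\epsilon Q}\,(1+S^i).
\]
Let $\phi_\epsilon$ be the inverse of the Herbrand function $\psi$ of $K^{(\epsilon)}/F^{(\epsilon)}$, and put $v_K=e_Kv$. Then $q\phi_\epsilon(y)$ is the Gauss valuation, normalized by $v_K$, of $f_\epsilon(\varpi(1+x))/f_\epsilon(\varpi)-1$ on the disc $v_K(x)\ge y$.

The quotient is a product of three factors. For $y>b$, they differ from $1$ by series with the following valuations:
\begin{itemize}
\item for the first factor, at least $\min\{qy,qp^n\}>qb$;
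\item for the second when $\epsilon=1$, exactly $Q(y+1)$, as long as this is less than $qp^n$;
\item for the third, exactly $i+y$.
\end{itemize}
Thus $q\phi_0(y)=i+y$ near $y_0=Q+1$, and $q\phi_1(y)=Q(y+1)$ near $y_1=Q^2b-1>y_0$. In both cases $\phi_\epsilon(y_\epsilon)=b$, and $b$ is not a break of $K^{(\epsilon)}/F^{(\epsilon)}$.

The extension $F^{(\epsilon)}(\zeta_{p^{n+1}})/F^{(\epsilon)}$ has break $b$. By Herbrand's theorem, $K^{(\epsilon)}(\zeta_{p^{n+1}})/K^{(\epsilon)}$ has degree $p$ and break $y_\epsilon$. Suppose that $K_{n+1}/K'$ had ramification index $p$. Then one Eisenstein polynomial over $K'$ would define both extensions, and we would have $y_0=y_1$. So $\varpi$ is a uniformizer of $K_{n+1}$.

Let $V$ be the regular representation of the extension of $K$ defined by
\[
X^p-X=t\varpi^{-Q}.
\]
Since $Q<e_K$, this extension is cyclic of degree $p$, and it is unchanged when $y^p$ is replaced by $y$ on the right side, as in characteristic $p$ (\cite[III, \S2]{FV}).

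If $u$ is a unit whose residue is not a $p$-th power, the equation $X^p-X=u\varpi^{-pk}$ has logarithmic break $pk$, for $0<pk\le Q$. Indeed, $Y=\varpi^kX$ generates the ring of integers, and the set $\{v_K(Y^p-\varpi^{(p-1)k}Y-u)\ge j\}$ is disconnected exactly when $j>pk$. So our extension has break $Q$ over $K$. Over $K_n$ the right side reduces to $t^{1/p^n}\varpi^{-p}$, and the break is $p$. Over $K_{n+1}$ it reduces to $t^{1/Q}\varpi^{-1}$, and the break is $1$. Therefore
\[
\sw(V|_{K_n})=p(p-1),\qquad\sw(V|_{K_{n+1}})=p-1 .
\]

It remains to bound $\beta(V)$. Near $y_0$ the function $\phi_0$ already has its final slope $1/q$, so all breaks of $K^{(0)}/F^{(0)}$ are less than $b$. The breaks of $F'/F$ are at most $n-1$, and its function $\psi$ sends $n$ to $b$. Lemma~\ref{lem:eis} now gives $\kappa<n$, and the function $\psi$ of $K/F$ sends $n$ to $Q+1>Q$. By the same lemma, $N_a$ acts trivially on $V$ for $a$ slightly smaller than $n$.
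\end{proof}

\section{Equivariant horizontal sections of $\ndr(V)$}\label{sec:diff}
In this section we prove Theorem~\ref{intro2}. Assumption~\ref{ass} is in force.

\subsection{Charts coming from the Robba ring}\label{ss:robba}
Let $L/K$ be a finite Galois extension. Let $\varepsilon$ and $\tilde t_j$ be the elements of the tilt $C^\flat$ given by our systems of roots, and put $\pi=[\varepsilon]-1$.

By \cite[Construction~1.6.3, Lemmas~1.6.4 and 1.10.2]{Ohk}, there are finite flat inclusions
\[
\oo_1[[\pi]]\subset\oo_2[[S']]\subset\oo[[S]]
\]
of power series rings over Cohen rings, whose rings of overconvergent Laurent series, with $p$ inverted, are $\B^\dagger_F\subset\B^\dagger_K\subset\B^\dagger_L$. Each variable is a unit times a power of the next one, and we may take $[\tilde t_j]\in\oo_1$. The extension $\B_L^\dagger/\B_K^\dagger$ is Galois with group $H_K/H_L$. Let $\breve\oo\subset W(C^\flat)$ be the completed maximal unramified extension of $\oo$.

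\begin{lem}\label{lem:robba}
For all large $n$, the following hold.
\begin{enumerate}
\item[(i)] The map $\theta_n$ makes $\oo_2[[S']]\subset\oo[[S]]$ a morphism of charts of $K_n\subset L_n$, and the Gauss valuation $w$ of these charts is $w_{p^{-n}}$.
\item[(ii)] The group $G_K$ acts isometrically on $\cA_{K_n}$, on $\cA_{L_n}$, and on the ring $\breve\cA$ formed in the same way from $\breve\oo[[S]]$. The extension $\cA_{L_n}/\cA_{K_n}$ is finite \'etale and Galois, with group $H_K/H_L$.
\end{enumerate}
\end{lem}
\begin{proof}
We compare the valuations as in \cite[Lemma~2.3.5]{Ked05}. The ring $R_r=\{f\in W(C^\flat);\ w_r(f)\ge0\}$ is complete for the ideals $R_r\cap p^kW(C^\flat)$. For small $r$ it contains $S/[\bar S]$ and the lifts $s_j\in\oo$ of a $p$-basis. By formal \'etaleness it then contains $\breve\oo$.

So for $r'<r$, and for $y=S$ or $y\in\breve\oo^\times$, we have $w_{r'}(y/[\bar y]-1)\ge1-r'/r>0$. The terms of least valuation in a Laurent series $\sum a_iS^i$ involve distinct powers of $p$. It follows that $w_{r'}(\sum a_iS^i)=\min_i(v(a_i)+iw_{r'}(S))$. Thus $w_{p^{-n}}$ is a Gauss valuation for large $n$, and $w_{p^{-n}}(\pi)=1/e_{F_n}$.

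The element $\Phi_{p^n}(1+\pi)$ lies in $\ker\theta_n$ and is a unit times an Eisenstein polynomial in $S$. The quotient of $\oo[[S]]$ by it is a complete discrete valuation ring. Its fraction field is $L_n$, by the surjectivity recalled in \S\ref{ss:ndr}. The same argument applies to $K$, and (i) follows.

By (i), the rings $\cA_{K_n}$ and $\cA_{L_n}$ are the $w_{p^{-n}}$-completions of $\B_K^{\dagger,r}$ and $\B_L^{\dagger,r}$. The ring $\breve\cA$ is the completion of the union of the rings $\B^{\dagger,r}_{L'}$ over the finite unramified extensions $L'/L$. These descriptions are Galois-invariant. The last assertion descends from $\B_L^\dagger/\B_K^\dagger$ to small $r$ and is preserved by base change.
\end{proof}

\subsection{The equivariant differential conductor}
Fix a large $n$. The ring $\cA_{K_n}$ receives $\B^{\dagger,r}_{\rig,K}$, so $\ndr(V)$ defines a vector bundle $\cN$ with integrable connection on $\cD_{K_n}$. This polydisc and the functions $d_{K'}^{\log}$ are defined by $w_{p^{-n}}$ and $\theta_n$ alone, and do not depend on the chart.

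Let $\gamma\in\Gamma_K$ be such that $\theta_n\circ\gamma=\gamma\circ\theta_n$ lies in $\cD_{K_n}$. Since $\gamma$ is an isometry of $\cA_{K_n}$, the map $z\mapsto z\circ\gamma$ is a $C$-linear analytic automorphism of $\cD_{K_n}$. It lifts to $(\cN,\nabla)$ by \S\ref{ss:ndr}. If $\gamma$ fixes a field $K'\subset K_n$, this automorphism preserves $d_{K'}^{\log}$, by the definition of that function. The same remarks apply to the action of $G_K$ on $\cD_{L_n}$.

\begin{dfn}
For $K\subset K'\subset K_n$ and $a>0$, put
\[
U^a=\{d_{K'}^{\log}\ge a/e_{K'}\}^\circ\subset\cD_{K_n},\qquad
\Gamma^a=\{\gamma\in\Gamma_{K'};\ \theta_n\circ\gamma\in U^a\}.
\]
By the remarks above, $\Gamma^a$ is the stabilizer of $U^a$ in $\Gamma_{K'}$. We define
\[
h^a_{n,K'}(\ndr(V))=\dim_CH^0(U^a,\cN)^{\nabla=0,\,\Gamma^a}.
\]
\end{dfn}

\begin{example}\label{ex:F}
Let $K'=K=F$, $n\ge\max\{a,2\}$ and $\rho=|\zeta_{p^n}-1|$. Let $\omega$ be the piecewise linear function with vertices $\omega(0)=0$ and $\omega(m+\frac p{p-1})=p^m$ for integers $m\ge0$. By \eqref{eq:dF}, the set $U^a$ is the polydisc
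\[
|1+\pi-\zeta_{p^n}|\le\rho^{\,\omega(a+p/(p-1))},\qquad|[\tilde t_j]-t_j^{1/p^n}|\le\rho^{\,\omega(a)}\quad(1\le j\le d).
\]
\end{example}

\subsection{Main Theorem}
\begin{thm}\label{thm:main}
Let $V$ be a de Rham representation of $G_K$. There is an integer $n_1$ such that, for all $n\ge n_1$, all fields $K\subset K'\subset K_n$ and all $a\in\Q_{>0}$,
\[
h^a_{n,K'}(\ndr(V))=\dim\cV^{G^a_{K',\log}}.
\]
Consequently,
\[
\sw(V|_{K'})=\int_0^\infty\bigl(\dim V-h^a_{n,K'}(\ndr(V))\bigr)\,da .
\]
\end{thm}

Choose a finite Galois extension $L/K$ whose inertia group $I_L\subset G_L$ acts trivially on $\cV$. Choose $n_1$ so large that, for $n\ge n_1$, Lemma~\ref{lem:robba} and (N2) hold, the data in (N1) and (N3) are defined over $\cA_{K_n}$, and $L_n\cap K_\infty=K_n$. We enlarge $n_1$ once more in the next proof. None of these conditions involves $K'$ or $a$.

Let $\phi:\cD_{L_n}\to\cD_{K_n}$ be the morphism of Lemma~\ref{lem:robba}, and put
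\[
W=H^0(\cD_{L_n},\phi^*\cN)^{\nabla=0}.
\]
The wild inertia group $P_K$ and the group $G_{L_n}$ preserve $\cD_{L_n}$, so they act $C$-linearly on $W$.

\begin{lem}\label{lem:W}
The connection $\phi^*\cN$ is trivial. The group $G_{L_n}$ acts trivially on $W$. As a representation of $P_K$, the space $W$ is isomorphic to $\cV$, for suitable embeddings $\Q_{p^{h_i}}\to C$.
\end{lem}
\begin{proof}
The group $H_L$ acts on $\cV_i$ through its unramified quotient. By Hilbert's Theorem 90, the module $\breve\oo[1/p]\otimes\cV_i$ has an $H_L$-invariant basis. This is also a basis of $(\B^\dagger\otimes\cV_i)^{H_L}$ over $\B_L^\dagger$. After enlarging $n_1$, (N3) therefore gives isomorphisms
\[
\breve\cA\otimes\mathrm{gr}^i\ndr(V)\cong\breve\cA\otimes_{\Q_{p^{h_i}}}\cV_i ,
\]
compatible with $G_K$ and with the connections.

The ring $\breve\oo[[S]]$ has the same coordinates as $\oo[[S]]$, and \S\ref{ss:chart} applies to it without change. So every $z\in\cD_{L_n}$ extends uniquely to a homomorphism on $\breve\cA$ that satisfies the defining inequality of the polydisc. This gives a map $\breve\cA\to\oo(\cD_{L_n})$. It is $P_K$-equivariant by uniqueness, since $P_K$ acts trivially on the residue field of $C$. Hence the $i$-th graded piece of $\phi^*\cN$ is a trivial connection, and its horizontal sections form the $P_K$-module $C\otimes_{\Q_{p^{h_i}}}\cV_i$.

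The first de Rham cohomology group of an open polydisc vanishes. So an extension of trivial connections on it is trivial. Thus $\phi^*\cN$ is trivial, and $W$ has a $P_K$-stable filtration with graded pieces $C\otimes\cV_i$.

The group $G_{L_n}$ fixes the origin. By (N2) it acts trivially on the fibre there, hence on $W$. In particular, $P_K$ acts on $W$ through a finite quotient. By Maschke's theorem the filtration splits.
\end{proof}

\begin{lem}\label{lem:cover}
Put $\tilde U=\{d_{K'}^{\log}\ge a/e_{K'}\}^\circ\subset\cD_{L_n}$. Then $\tilde U\to U^a$ is a finite \'etale Galois covering. Its group is the stabilizer of $\tilde U$ in $H_K/H_L$.
\end{lem}
\begin{proof}
The algebra $\oo(\cD_{K_n})\otimes_{\cA_{K_n}}\cA_{L_n}$ defines an $H_K/H_L$-torsor $Y\to\cD_{K_n}$, and $\phi$ factors through a morphism $\cD_{L_n}\to Y$. This morphism is finite by Lemma~\ref{lem:finite}. It is a monomorphism, because the coordinates of $\cD_{L_n}$ come from functions on $Y$. So it is a closed immersion. Both spaces are smooth of dimension $d+1$, and it therefore identifies $\cD_{L_n}$ with a connected component of $Y$.

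By Lemma~\ref{lem:dist}, $\tilde U$ is then a connected component of the restriction of $Y$ to $U^a$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:AS} for $L_n/K'$, the stabilizer of $\tilde U$ in $G_{K'}$ is
\[
H=G^a_{K',\log}\,G_{L_n}.
\]
By the same proposition for $K_n/K'$, the group $\Gamma^a$ is the image of $G^a_{K',\log}G_{K_n}$ in $\Gamma_{K'}$. Since $L_n\cap K_\infty=K_n$, we have $G_{K_n}=G_{L_n}H_K$. So $H$ surjects onto $\Gamma^a$, with kernel $H\cap H_K$. Galois descent along the covering of Lemma~\ref{lem:cover} gives
\[
H^0(U^a,\cN)^{\nabla=0,\,\Gamma^a}=H^0(\tilde U,\phi^*\cN)^{\nabla=0,\,H}.
\]
The connection $\phi^*\cN$ is trivial and $\tilde U$ is connected, so the right side is $W^H$. By Lemma~\ref{lem:W}, its dimension is $\dim\cV^{G^a_{K',\log}}$. The formula for the Swan conductor follows from \eqref{eq:swan}.
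\end{proof}

\begin{rem}
The non-logarithmic breaks are obtained in the same way. Let $K/F$ be totally ramified, $K'=K$, $a>1$ and $b=a/e_K$. Put $\tau_j=[\tilde t_j]^{p^n}$. By Lemma~\ref{lem:dist},
\[
\{d_K\ge b\}=\{d_K^{\log}\ge b-1/e_K\}\cap\{v(z(\tau_j)-t_j)\ge b\text{ for all }j\ge1\}.
\]
For $\sigma\in G_K$, the element $\sigma(\tau_j)-\tau_j$ is a multiple of $P$ in the chart, and $v(z(P))\ge1+d_K^{\log}(z)\ge b$ on this set. So the set is stable under every $\sigma$ that preserves the polydisc. The proof above then applies with $d_K$ in place of $d_K^{\log}$, and it yields $\dim\cV^{G_K^a}$.
\end{rem}

\section{Appendix: List of notation}
\begin{itemize}
\item Introduction and Convention: $F$, $C$, $v$, $K_n$, $u_{n,j}$, $H_K$, $\Gamma_K$, $N_a$, $\kappa$, $\beta(V)$.
\item \S\ref{sec:pre}: $G_K(a)$, $G_K^{\log}(a)$, $Y^a_{M/K}$, $\cV_i$, $\cV$, $w_r$, $\theta_n$.
\item \S\ref{sec:tube}: $\fS_M$, $P$, $w$, $\cA_M$, $\cD_M$, $X_j$, $x_j$, $\bar z$, $\cT^\circ$, $d_K$, $d_K^{\log}$, $\psi$.
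\item \S\ref{sec:eff}: $\xi_j$, $\eta_j$, $c_l$, $Q_l$, $J_l$, $\mu_l$, $\delta_l$, $g_l$, $r$.
\item \S\ref{sec:diff}: $\breve\cA$, $\cN$, $U^a$, $\Gamma^a$, $h^a_{n,K'}$, $W$.
\end{itemize}

\begin{thebibliography}{DMY26}
\bibitem[AS02]{AS}
A.~Abbes and T.~Saito, Ramification of local fields with imperfect residue fields, Amer. J. Math. 124 (2002), 879--920.
\bibitem[AB08]{AB}
F.~Andreatta and O.~Brinon, Surconvergence des repr\'esentations $p$-adiques: le cas relatif, Ast\'erisque 319 (2008), 39--116.
\bibitem[Ber02]{Ber}
L.~Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, Invent. Math. 148 (2002), 219--284.
\bibitem[Col08]{Col}
P.~Colmez, Conducteur d'Artin d'une repr\'esentation de de Rham, Ast\'erisque 319 (2008), 187--212.
\bibitem[DMY26]{DMY}
H.~Diao, Y.~S.~Moon and Z.~Yao, Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations, arXiv:2609.08179.
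\bibitem[FV02]{FV}
I.~Fesenko and S.~Vostokov, Local fields and their extensions, second edition, Amer. Math. Soc., 2002.
\bibitem[Hat14]{Hat}
S.~Hattori, Ramification theory and perfectoid spaces, Compos. Math. 150 (2014), 798--834.
\bibitem[Ked05]{Ked05}
K.~Kedlaya, Slope filtrations revisited, Doc. Math. 10 (2005), 447--525.
\bibitem[Ked07]{Ked07}
K.~Kedlaya, Swan conductors for $p$-adic differential modules, I: A local construction, Algebra Number Theory 1 (2007), 269--300.
\bibitem[Mar04]{Mar}
A.~Marmora, Irr\'egularit\'e et conducteur de Swan $p$-adiques, Doc. Math. 9 (2004), 413--433.
\bibitem[Ohk15]{Ohk}
S.~Ohkubo, On differential modules associated to de Rham representations in the imperfect residue field case, Algebra Number Theory 9 (2015), 1881--1954; arXiv:1307.8110.
\bibitem[Sch06]{Sch}
A.~Scholl, Higher fields of norms and $(\varphi,\Gamma)$-modules, Doc. Math. 2006, Extra Vol., 685--709.
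\bibitem[Ser79]{Ser}
J.-P.~Serre, Local fields, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[Xia10]{Xia10}
L.~Xiao, On ramification filtrations and $p$-adic differential modules, I: the equal characteristic case, Algebra Number Theory 4 (2010), 969--1027.
\bibitem[Xia12]{Xia12}
L.~Xiao, On ramification filtrations and $p$-adic differential equations, II: mixed characteristic case, Compos. Math. 148 (2012), 415--463.
\end{thebibliography}
\end{document}
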